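\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,latexsym}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{remark}[thrm]{Remark}
\numberwithin{equation}{section}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\F{\mathcal{F}}
\def\dd{\,\mathrm{d}}

\begin{document}
\allowdisplaybreaks

\title{\Large\bf A short proof of the asymptotic expansion for\\
branching killed Brownian motion with drift}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a branching Brownian motion with drift $-\theta$, $\theta\in[0,\sqrt2)$, whose particles are killed at $0$. Hou, Ren and Song obtained almost sure expansions of any order $m$ for the number of particles in an interval, provided that the offspring law satisfies $\sum_k k(\log k)^{1+\lambda}p_k<\infty$ for some $\lambda>6m+6$. We give a short, self-contained proof of these expansions, which needs only $\lambda>m+1$. We compare the process with a solution of the heat equation on the half-line with a random source. An elementary truncation shows that the source has finite moments, and the expansions then follow from Taylor's formula and dominated convergence.
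\end{abstract}

\section{Introduction and main results}

\subsection{Introduction}

Fix $\theta\in[0,\sqrt2)$ and a probability distribution $(p_k)$ on $\N=\{0,1,2,\dots\}$ with mean $2$. Under $\P_x$, a single particle starts from $x>0$. Particles move as independent Brownian motions with drift $-\theta$ and have independent exponential lifetimes of mean $1$. A dying particle leaves $k$ children at its position with probability $p_k$. Write $N(t)$ for the population at time $t$, $(X_u(s))_{s\le t}$ for the ancestral path of $u\in N(t)$, and $(\F_t)$ for the natural filtration. The process killed at $0$ is
\[
Z_t:=\sum_{u\in N^+(t)}\delta_{X_u(t)},\qquad
N^+(t):=\Big\{u\in N(t):\ \min_{s\le t}X_u(s)>0\Big\}.
\]
Its mean size grows at the exponential rate
\[
\gamma:=1-\theta^2/2>0 .
\]

Kesten \cite{Kesten78} announced a strong law of large numbers for $Z_t$ when the offspring law has finite variance. Louidor and Saglietti \cite{LS20} proved it for $\theta\in(0,\sqrt2)$. Hou, Ren and Song \cite{HRS}, who write $Z_t^{(0,\infty)}$ for $Z_t$, refined it to an expansion of arbitrary order under a logarithmic moment condition, and covered $\theta=0$ as well. Expansions for branching systems without killing can be found in \cite{Chen01,GL21,GK17,HRS2,RRS05}.

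The proof in \cite{HRS} works along the times $r_n=n^{1/\kappa}$. A spine decomposition and moments of order between $1$ and $2$ are used to get a rate of convergence for certain martingales, and again to compare $Z_{r_n}$ with its conditional mean given $\F_{\sqrt{r_n}}$. This conditional mean is expanded in a Hermite series, from which distant particles and surplus terms have to be removed. Finally the gaps $(r_n,r_{n+1})$ are filled by separate lower and upper bounds. The companion paper \cite{HRS2} follows a similar scheme.

The aim of this paper is to give a simpler proof. We condition only two units of time back, and one first and second moment estimate (Lemma \ref{lem:trunc}), applied twice, controls all the fluctuations. We need no spine, no fractional moments and no rate of convergence for the martingales, and we use no result from \cite{HRS}. As a by-product, the condition $\lambda>6m+6$ of \cite{HRS} is relaxed to $\lambda>m+1$. We do not claim that this is optimal.

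The individual tools are not new. Truncation is the standard way of exploiting logarithmic moments in branching processes; see \cite{AH76,AK76}, as well as \cite{GL21,HRS}. Expanding a solution of the heat equation in terms of the moments of its data is classical; see Duoandikoetxea and Zuazua \cite{DZ92}. L\^e \cite{Le} used a Taylor expansion of the mean semigroup to derive almost sure expansions for stable superprocesses. Lemma \ref{lem:cont} is a bracketing argument, as in the usual proof of the Glivenko--Cantelli theorem. Our contribution is to reduce the problem to the moment bound of Proposition \ref{prop:source}, after which the expansion is a deterministic computation.

\subsection{Main results}

Our standing assumption is that, for some $\lambda>0$,
\begin{equation}\label{LlogL}
\sum_{k=1}^\infty k(\log k)^{1+\lambda}p_k<\infty .
\end{equation}
Define the heat polynomials $h_j$ and the Hermite polynomials $H_j$ by
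\begin{equation}\label{gen}
\sum_{j=0}^\infty h_j(t,y)\frac{\zeta^j}{j!}=e^{\zeta y-t\zeta^2/2},\qquad H_j(y):=h_j(1,y),
\end{equation}
so that $h_j(t,y)=t^{j/2}H_j(y/\sqrt t)$. As in \cite{HRS}, for $k\in\N$ let
\[
M_t^{(2k+1,\theta)}:=e^{-\gamma t}\sum_{u\in N^+(t)}e^{\theta X_u(t)}h_{2k+1}(t,X_u(t)).
\]
For $k<\lambda$, Proposition \ref{prop:mart} shows that this martingale has a limit $M_\infty^{(2k+1,\theta)}$, almost surely and in $L^1$. The next two results are \cite[Theorems 1.1 and 1.2]{HRS}, with $m+1$ in place of $6m+6$.

\begin{thrm}\label{thm1}
Let $\theta\in(0,\sqrt2)$, $m\in\N$, $x>0$ and $a\ge0$. If \eqref{LlogL} holds with some $\lambda>m+1$, then $\P_x$-a.s., as $t\to\infty$,
\[
\frac{Z_t((a,\infty))}{t^{-3/2}e^{\gamma t}}
=-\sqrt{\frac2\pi}\sum_{\ell=0}^m\frac{H_{2\ell+2}(0)}{t^\ell}\sum_{k=0}^\ell
\frac{M_\infty^{(2k+1,\theta)}}{(2k+1)!\,(2\ell-2k+1)!}\int_a^\infty z^{2\ell-2k+1}e^{-\theta z}\dd z+o(t^{-m}).
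\]
\end{thrm}

\begin{thrm}\label{thm2}
Let $\theta=0$, $m\in\N$, $x>0$ and $0\le a<b<\infty$. If \eqref{LlogL} holds with some $\lambda>m+1$, then $\P_x$-a.s., as $t\to\infty$,
\begin{align*}
{\rm (i)}\quad \frac{Z_t((a,b))}{t^{-3/2}e^{t}}
&=-\sqrt{\frac2\pi}\sum_{\ell=0}^m\frac{H_{2\ell+2}(0)}{t^\ell}\sum_{k=0}^\ell
\frac{M_\infty^{(2k+1,0)}}{(2k+1)!\,(2\ell-2k+1)!}\int_a^b z^{2\ell-2k+1}\dd z+o(t^{-m});\\
{\rm (ii)}\quad \frac{Z_t((a,\infty))}{t^{-1/2}e^{t}}
&=\sqrt{\frac2\pi}\sum_{\ell=0}^m\frac{H_{2\ell}(0)}{t^\ell}\sum_{k=0}^\ell
\frac{M_\infty^{(2k+1,0)}}{(2k+1)!\,(2\ell-2k)!}\,a^{2\ell-2k}+o(t^{-m}).
\end{align*}
\end{thrm}

\begin{remark}
For another branching rate and offspring mean, with $\E_x\#N(t)=e^{\beta t}$ and $0\le\theta<\sqrt{2\beta}$, take $\gamma=\beta-\theta^2/2$ and replace $e^t$ by $e^{\beta t}$. Only constants change in the proofs.
\end{remark}

The plan of the proof is as follows. Once each particle is given the weight $e^{-\gamma t+\theta X_u(t)}$, the process solves, on average, the heat equation on $(0,\infty)$ with Dirichlet boundary condition. We record the error made in each unit of time as a function $\rho_n(z)$ and treat it as a source term. Proposition \ref{prop:source} shows that this source has finite space-time moments. The limits $M_\infty^{(2k+1,\theta)}$ are its integrals against $h_{2k+1}$ (Proposition \ref{prop:mart}). Integrating a Taylor expansion of the heat kernel against the source therefore expands the conditional mean of $Z_t(A)$ given $\F_{\lfloor t\rfloor-1}$, for all $t$ at once (Proposition \ref{prop:exp}). Lemma \ref{lem:cont} removes the conditioning.

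\section{Preliminaries}

From now on $x$, $\theta$, $m$, $\lambda$ and the interval $A$ appearing in the theorems are fixed, and $\E=\E_x$. The constants denoted by $C$ or implied by $\lesssim$ may depend on these data, on $(p_k)$, and on fixed exponents and orders of differentiation, but on nothing else. For a measure $\mu$ we write $\mu(\varphi)=\int\varphi\dd\mu$.

\subsection{First moments}

Let $g_t(z)=(2\pi t)^{-1/2}e^{-z^2/(2t)}$. Standard Brownian motion killed at $0$ has the symmetric transition density
\[
q_t(y,z):=g_t(z-y)-g_t(z+y)=g_t(z-y)\big(1-e^{-2yz/t}\big)\le\frac{2yz}{t}\,g_t(z-y),\qquad y,z>0.
\]
Let $Q_t\varphi(y):=\int_0^\infty q_t(y,z)\varphi(z)\dd z$ be its semigroup, with $Q_0\varphi=\varphi$. The bound on $q_t$ gives, for each $p\ge0$,
\begin{equation}\label{qmom}
\int_0^\infty(\sqrt n+z)^p\,q_n(x,z)\dd z\lesssim n^{(p-1)/2},\qquad n\ge1 .
\end{equation}

Given the genealogy, that is, the lifetimes and the offspring numbers, the path of each $u\in N(t)$ is a Brownian motion with drift $-\theta$. By Girsanov's theorem, such a path started at $y$ stays positive and ends in $\mathrm{d}z$ with probability $e^{-t}\psi_t(y,z)\dd z$, where
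\[
\psi_t(y,z):=e^{\gamma t+\theta(y-z)}q_t(y,z)\le e^t g_t(z-y+\theta t).
\]
Hence, for a Borel function $\varphi\ge0$ and an event $G$ determined by the genealogy,
\begin{equation}\label{mto}
\E_y[Z_t(\varphi);G]=e^{-t}\,\E[\#N(t);G]\int_0^\infty\psi_t(y,z)\varphi(z)\dd z .
\end{equation}
Since $\E\#N(t)=e^t$ and $\theta\ge0$, \eqref{qmom} and \eqref{mto} give
\begin{equation}\label{size}
\E\#N^+(n)\lesssim n^{-1/2}e^{\gamma n},\qquad n\ge1.
\end{equation}
Put $\mu_t(\mathrm{d}z):=e^{-\gamma t+\theta z}Z_t(\mathrm{d}z)$. By \eqref{mto} and the branching property, for $\varphi$ of polynomial growth,
\begin{equation}\label{mean}
\E[\mu_{s+t}(\varphi)\mid\F_s]=\mu_s(Q_t\varphi).
\end{equation}
By \eqref{gen}, we have $|h_j(s,y)|\lesssim(\sqrt s+|y|)^j$ and $\int_\R g_t(z-y)h_j(s+t,z)\dd z=h_j(s,y)$. As $h_{2k+1}$ is odd in its second variable, the last identity says that
\begin{equation}\label{harm}
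Q_t\,h_{2k+1}(s+t,\cdot)=h_{2k+1}(s,\cdot).
\end{equation}
Thus $M_t^{(2k+1,\theta)}=\mu_t(h_{2k+1}(t,\cdot))$ is a right-continuous martingale.

\subsection{Three lemmas}

Let $\nu_t$ be the number of particles born up to time $t$ in the process without killing, the ancestor included. Set
\[
\nu:=\nu_2,\qquad K_n:=e^{\gamma n/8},\qquad \varepsilon_n:=\E[\nu;\nu>K_n].
\]
The first lemma is a variant of a classical fact \cite[Section III.6]{AN72}.

\begin{lemma}\label{lem:nu}
For $n\ge1$, $\varepsilon_n\lesssim n^{-1-\lambda}$.
\end{lemma}
\textbf{Proof: } Let $\Phi(r):=r\log^{1+\lambda}(e+r)$. By Markov's inequality, it suffices to show that $\E\Phi(\nu)<\infty$. For integers $j\ge1$ and $k\ge0$, the mean value theorem gives
\[
j\big(\Phi(j+k)-\Phi(j)\big)\lesssim jk\log^{1+\lambda}(e+j+k)\lesssim\Phi(j)\Phi(k).
\]
The process $\nu_t$ jumps by $k$ at rate $p_k\#N(t)\le p_k\nu_t$, and $\sum_kp_k\Phi(k)<\infty$ by \eqref{LlogL}. So, with $\tau_R:=\inf\{t:\nu_t\ge R\}$,
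\[
\E\Phi(\nu_{t\wedge\tau_R})\le\Phi(1)+C\int_0^t\E[\Phi(\nu_s);s<\tau_R]\dd s<\infty .
\]
Gronwall's inequality gives $\E\Phi(\nu_{2\wedge\tau_R})\le\Phi(1)e^{2C}$. Now let $R\to\infty$.
\hfill$\Box$

\medskip
Given $\F_n$, the particles $u\in N^+(n)$ start independent copies of the process, with laws $\P_{X_u(n)}$. For a functional $Y$ of the process, let $Y_u$ be its value on the copy started by $u$, and put
\[
\Delta_n(Y):=\sum_{u\in N^+(n)}\big(Y_u-\E_{X_u(n)}Y\big).
\]

\begin{lemma}\label{lem:trunc}
Let $n\ge1$ and $J\le4K_n^2$. If $Y^1,\dots,Y^J$ and $Y$ are functionals with $0\le Y^i\le Y\le2\nu$, then
\[
\E\max_{i\le J}|\Delta_n(Y^i)|\lesssim\E\sum_{u\in N^+(n)}\E_{X_u(n)}[Y;\nu>K_n]+e^{3\gamma n/4}.
\]
\end{lemma}
\textbf{Proof: } Split $Y^i$ according to whether $\nu>K_n$ or $\nu\le K_n$. For every $i$,
\[
\big|\Delta_n(Y^i1_{\{\nu>K_n\}})\big|\le\sum_{u\in N^+(n)}\Big((Y1_{\{\nu>K_n\}})_u+\E_{X_u(n)}[Y;\nu>K_n]\Big),
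\]
which accounts for the first term. Given $\F_n$, $\Delta_n(Y^i1_{\{\nu\le K_n\}})$ is a sum of $\#N^+(n)$ independent centered variables bounded by $2K_n$. Bounding the maximum by the $\ell^2$-norm and using \eqref{size}, we get
\[
\E\max_{i\le J}\big|\Delta_n(Y^i1_{\{\nu\le K_n\}})\big|\le\big(4JK_n^2\,\E\#N^+(n)\big)^{1/2}\lesssim K_n^2e^{\gamma n/2}=e^{3\gamma n/4}.
\]
\hfill$\Box$

\medskip
The third lemma is deterministic. To treat the three expansions together, let $f(z):=e^{-\theta z}1_A(z)$ and define $\sigma$ and $\alpha_j$, $j\in\N$, by
\begin{align*}
\sigma&:=\frac32, & \alpha_j&:=\frac1{(2j+1)!}\int_Az^{2j+1}e^{-\theta z}\dd z &&\text{in Theorems \ref{thm1} and \ref{thm2}(i)},\\
\sigma&:=\frac12, & \alpha_j&:=\frac{a^{2j}}{(2j)!} &&\text{in Theorem \ref{thm2}(ii)}.
\end{align*}
With the conventions $0^0=(-1)!!=1$, set
\[
c_{\ell,k}:=\sqrt{\frac2\pi}\,(-1)^\ell\,(2\ell+2\sigma-2)!!\,\frac{\alpha_{\ell-k}}{(2k+1)!},\qquad 0\le k\le\ell .
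\]
Since $H_{2j}(0)=(-1)^j(2j-1)!!$, each of the three expansions reads
\begin{equation}\label{goal}
t^\sigma e^{-\gamma t}Z_t(A)=\sum_{\ell=0}^mt^{-\ell}\sum_{k=0}^\ell c_{\ell,k}M_\infty^{(2k+1,\theta)}+o(t^{-m}).
\end{equation}

\begin{lemma}\label{lem:taylor}
For $s,t\ge1$ and $y>0$, let $w:=\sqrt s+y$ and
\[
R_t(s,y):=t^\sigma1_{\{s\le t\}}Q_{t-s}f(y)-\sum_{\ell=0}^mt^{-\ell}\sum_{k=0}^\ell c_{\ell,k}\,h_{2k+1}(s,y).
\]
Then
\[
t^m|R_t(s,y)|\lesssim w^{2m+3}\min\{1,w^2/t\}.
\]
\end{lemma}
\textbf{Proof: } Note that $w\ge1+y$. If $t\le2w^2$, we estimate each term separately: $0\le Q_{t-s}f\le1$, $t^{m+\sigma}\lesssim w^{2m+3}$, and $t^{m-\ell}|h_{2k+1}(s,y)|\lesssim w^{2m+1}$ for $k\le\ell\le m$.

Now let $t>2w^2$, so that $s\le t/2$. Put $\hat f(\xi):=\int_0^\infty f(z)\sin(\xi z)\dd z$ if $\sigma=3/2$, and $\hat f(\xi):=\cos(a\xi)/\xi$ if $\sigma=1/2$. Then
\begin{equation}\label{fourier}
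Q_{t-s}f(y)=\frac1\pi\int_\R e^{-t\xi^2/2}\,\Gamma(\xi)\dd\xi,\qquad \Gamma(\xi):=e^{s\xi^2/2}\sin(\xi y)\hat f(\xi).
\end{equation}
To see this, insert $g_r(z)=\frac1{2\pi}\int_\R e^{-r\xi^2/2}\cos(\xi z)\dd\xi$ into the definition of $q_r$ if $\sigma=3/2$, and into $Q_rf(y)=\int_{a-y}^{a+y}g_r(z)\dd z$ if $\sigma=1/2$.

The function $\Gamma$ is smooth and even. Near $0$ we have $\hat f(\xi)=\sum_j(-1)^j\alpha_j\xi^{2j+2\sigma-2}$, while the imaginary part of \eqref{gen} at $\zeta=i\xi$ gives $e^{s\xi^2/2}\sin(\xi y)=\sum_k(-1)^kh_{2k+1}(s,y)\xi^{2k+1}/(2k+1)!$. Let $d$ be the even integer $2m+2\sigma+1$. The Taylor polynomial of $\Gamma$ of order $d-1$ is then
\[
T(\xi)=\sum_{\ell=0}^m(-1)^\ell\xi^{2\ell+2\sigma-1}\sum_{k=0}^\ell\frac{\alpha_{\ell-k}}{(2k+1)!}\,h_{2k+1}(s,y).
\]
Since $\frac1\pi\int_\R e^{-t\xi^2/2}\xi^{2j}\dd\xi=\sqrt{2/\pi}\,(2j-1)!!\,t^{-j-1/2}$, \eqref{fourier} and the definition of $c_{\ell,k}$ give
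\[
R_t(s,y)=\frac{t^\sigma}\pi\int_\R e^{-t\xi^2/2}\big(\Gamma(\xi)-T(\xi)\big)\dd\xi .
\]
As $s\le t/2$, the $j$-th derivative of $e^{s\xi^2/2}$ is $\lesssim w^j(1+\sqrt t|\xi|)^je^{t\xi^2/4}$. The $j$-th derivative of $\sin(\xi y)\hat f(\xi)$ is $\lesssim w^{j+1}$ in absolute value. Indeed, if $\sigma=3/2$ then all derivatives of $\hat f$ are bounded, and if $\sigma=1/2$ we write $\sin(\xi y)/\xi=\int_0^y\cos(\xi z)\dd z$. By the formulas of Leibniz and Taylor,
\[
|R_t(s,y)|\lesssim t^\sigma w^{d+1}\int_\R|\xi|^d(1+\sqrt t|\xi|)^de^{-t\xi^2/4}\dd\xi
\lesssim w^{d+1}t^{\sigma-(d+1)/2}\le w^{2m+5}t^{-m-1}.
\]
\hfill$\Box$

\section{Proofs of the main results}

\subsection{The source and the martingale limits}

For $n\ge1$ and $z>0$, let
\[
v_n(z):=\mu_{n-1}(q_1(\cdot,z))=e^{-\gamma n+\theta z}Z_{n-1}(\psi_1(\cdot,z)).
\]
This is the density of $\E[\mu_n\mid\F_{n-1}]$. Define the source by
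\[
\rho_1:=v_1,\qquad \rho_n:=v_n-Q_1v_{n-1}\quad(n\ge2).
\]
By induction, $v_n=\sum_{j=1}^nQ_{n-j}\rho_j$. Since $q_t$ is symmetric, for $\varphi$ of polynomial growth we obtain Duhamel's formula
\begin{equation}\label{duhamel}
\mu_{n-1}(Q_1\varphi)=\int_0^\infty v_n(z)\varphi(z)\dd z=\sum_{j=1}^n\int_0^\infty\rho_j(z)\,Q_{n-j}\varphi(z)\dd z .
\end{equation}
All the integrals converge absolutely, because $v_n$ and $\rho_n$ are finite linear combinations of Gaussian densities.

\begin{prop}\label{prop:source}
For each $p\ge0$,
\[
\E\int_0^\infty(\sqrt n+z)^p\,|\rho_n(z)|\dd z\lesssim n^{(p-3)/2-\lambda},\qquad n\ge1.
\]
\end{prop}
\textbf{Proof: } By \eqref{mean}, $\E v_n(z)=e^{\theta x}q_n(x,z)$, and $Q_1v_{n-1}(z)=\mu_{n-2}(q_2(\cdot,z))=\E[v_n(z)\mid\F_{n-2}]$ for $n\ge2$. Hence
\begin{equation}\label{crude}
\E|\rho_n(z)|\le2e^{\theta x}q_n(x,z).
\end{equation}
In view of \eqref{qmom}, this settles the case $n\le2$.

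Let $n\ge3$, fix $z$, and take $Y:=Z_1(\psi_1(\cdot,z))$. Then $0\le Y\le2\nu$, since $\psi_1\le e/\sqrt{2\pi}<2$. Moreover,
\[
v_n(z)=e^{-\gamma n+\theta z}\sum_{u\in N^+(n-2)}Y_u,\qquad \rho_n(z)=e^{-\gamma n+\theta z}\Delta_{n-2}(Y).
\]
The event $\{\nu>K_{n-2}\}$ is determined by the genealogy and $\#N(1)\le\nu$. So \eqref{mto} gives $\E_y[Y;\nu>K_{n-2}]\le\varepsilon_{n-2}\,\E_yY$ for all $y>0$. By Lemma \ref{lem:trunc} with $J=1$ and Lemma \ref{lem:nu},
\begin{equation}\label{fine}
\E|\rho_n(z)|\lesssim\varepsilon_{n-2}\,\E v_n(z)+e^{\theta z-\gamma n/4}\lesssim n^{-1-\lambda}q_n(x,z)+e^{\theta z-\gamma n/4}.
\end{equation}
Fix $\eta>0$ with $\theta\eta\le\gamma/8$. For $z\le\eta n$ we use \eqref{fine}. For $z>\eta n$ we use \eqref{crude} together with $1\lesssim(z/n)^{2+2\lambda}$. In both cases,
\[
\E|\rho_n(z)|\lesssim n^{-1-\lambda}\big(1+z/\sqrt n\big)^{2+2\lambda}q_n(x,z)+e^{-\gamma n/8}1_{\{z\le\eta n\}} .
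\]
Multiply by $(\sqrt n+z)^p$, integrate over $z$, and apply \eqref{qmom} with the exponent $p+2+2\lambda$.
\hfill$\Box$

\begin{prop}\label{prop:mart}
If $k<\lambda$, then $M_t^{(2k+1,\theta)}$ converges almost surely and in $L^1$ to
\[
M_\infty^{(2k+1,\theta)}=\sum_{j=1}^\infty\int_0^\infty\rho_j(z)\,h_{2k+1}(j,z)\dd z .
\]
\end{prop}
\textbf{Proof: } By \eqref{harm} and \eqref{duhamel} with $\varphi=h_{2k+1}(n,\cdot)$, the $n$-th partial sum of the series is $M_{n-1}^{(2k+1,\theta)}$. By Proposition \ref{prop:source} with $p=2k+1$, its $j$-th term has $L^1$-norm $\lesssim j^{k-1-\lambda}$. So the series converges absolutely almost surely, and in $L^1$. The martingale is therefore uniformly integrable, and it converges to the same limit as $t\to\infty$ through all real values.
\hfill$\Box$

\subsection{Asymptotic expansion for the conditional mean}

For $n\ge1$ and $t\in[n+1,n+2)$, let
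\[
\overline Z_t(A):=\sum_{u\in N^+(n)}\E_{X_u(n)}Z_{t-n}(A)=e^{\gamma t}\mu_n(Q_{t-n}f).
\]
This is a version of $\E[Z_t(A)\mid\F_n]$.

\begin{prop}\label{prop:exp}
If $\lambda>m+1$, then almost surely \eqref{goal} holds with $\overline Z_t(A)$ in place of $Z_t(A)$.
\end{prop}
\textbf{Proof: } Apply \eqref{duhamel} with $n+1$ in place of $n$ and $\varphi=Q_{t-n-1}f$. This gives $e^{-\gamma t}\overline Z_t(A)=\sum_{1\le j\le t}\int_0^\infty\rho_j(z)Q_{t-j}f(z)\dd z$. By Proposition \ref{prop:mart}, almost surely, for all $t\ge2$,
\begin{equation}\label{identity}
t^m\Big(t^\sigma e^{-\gamma t}\,\overline Z_t(A)-\sum_{\ell=0}^mt^{-\ell}\sum_{k=0}^\ell c_{\ell,k}M_\infty^{(2k+1,\theta)}\Big)
=\sum_{j=1}^\infty\int_0^\infty t^mR_t(j,z)\,\rho_j(z)\dd z .
\end{equation}
By Lemma \ref{lem:taylor}, $t^mR_t(j,z)\to0$ as $t\to\infty$ for each $(j,z)$, and $t^m|R_t(j,z)|\lesssim(\sqrt j+z)^{2m+3}$. By Proposition \ref{prop:source},
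\[
\E\sum_{j=1}^\infty\int_0^\infty(\sqrt j+z)^{2m+3}|\rho_j(z)|\dd z\lesssim\sum_{j=1}^\infty j^{m-\lambda}<\infty .
\]
So the sum under the expectation is almost surely finite. On this event, \eqref{identity} tends to $0$ by dominated convergence.
\hfill$\Box$

\subsection{From the conditional mean to the process}

\begin{lemma}\label{lem:cont}
If $\lambda>m+1$, then $t^{m+3/2}e^{-\gamma t}\,|Z_t(A)-\overline Z_t(A)|\to0$ almost surely as $t\to\infty$.
\end{lemma}
\textbf{Proof: } Fix $n\ge1$ and cut $[1,2]$ into $\lceil K_n^2\rceil$ closed intervals $I$ of equal length $\delta\le K_n^{-2}$. Say that a particle $u$ is \emph{counted} at time $r$ if $u\in N^+(r)$ and $X_u(r)\in A$. Let $Y_I^+$ be the number of particles counted at some time in $I$, and $Y_I^-$ the number counted at all times in $I$. Then
\begin{equation}\label{bracket}
0\le Y_I^-\le Z_r(A)\le Y_I^+\le\nu,\qquad r\in I .
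\end{equation}

A particle contributing to $Y_I^+-Y_I^-$ is born during $I$, or dies during $I$, or lives throughout $I$ and visits the finite set $\{0\}\cup\partial A$ during $I$. The expected number of births and deaths during $I$ is $3\int_Ie^r\dd r\lesssim\delta$. For the third possibility, let $B$ be a Brownian motion with drift $-\theta$ started at $y$, let $r_0:=\min I\ge1$, and let $D:=\max_{r\in I}|B_r-B_{r_0}|$. The variable $B_{r_0}$ is independent of $D$ and has a density bounded by $1/2$. So $B$ visits a given point $c$ during $I$ with probability at most $\P(|B_{r_0}-c|\le D)\le\E D\lesssim\sqrt\delta$. As the mean population size is at most $e^2$ on $[1,2]$, we conclude that, uniformly in $y>0$ and $I$,
\begin{equation}\label{gap}
\E_y\big[Y_I^+-Y_I^-\big]\lesssim\sqrt\delta\le K_n^{-1}.
\end{equation}

Let $t\in[n+1,n+2)$ and choose $I\ni t-n$. Apply \eqref{bracket} to the copy started by each $u\in N^+(n)$, both pathwise and in expectation. With \eqref{gap}, this gives
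\[
|Z_t(A)-\overline Z_t(A)|\le\Xi_n:=\max_{I,\pm}|\Delta_n(Y_I^\pm)|+CK_n^{-1}\#N^+(n),
\]
and $\Xi_n$ does not depend on $t$. There are $2\lceil K_n^2\rceil\le4K_n^2$ functionals $Y_I^\pm$. By Lemma \ref{lem:trunc} with $Y=\nu$, Lemma \ref{lem:nu} and \eqref{size},
\[
\E\,\Xi_n\lesssim(\varepsilon_n+K_n^{-1})\,\E\#N^+(n)+e^{3\gamma n/4}\lesssim n^{-3/2-\lambda}e^{\gamma n}.
\]
Since $\lambda>m+1$, the series $\sum_nn^{m+3/2}e^{-\gamma n}\Xi_n$ has finite mean, so its terms tend to $0$ almost surely.
\hfill$\Box$

\medskip
\noindent\textbf{Proof of Theorems \ref{thm1} and \ref{thm2}: } Since $\sigma\le3/2$, Proposition \ref{prop:exp} and Lemma \ref{lem:cont} together give \eqref{goal}.
\hfill$\Box$

\end{document}
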